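\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\he}{\mathcal{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ucc}{\mathrm{UC}_c}
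\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\etab}{\boldsymbol{\eta}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the multipoint formula for the KPZ fixed point\\ with compactly supported initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Liu expressed the space-time joint distributions of the KPZ fixed point, started from a compactly supported profile, as contour integrals of a Fredholm determinant. Their proof starts from Liu's multipoint formula for TASEP, which was derived from periodic TASEP. It then reaches a general profile by way of finitely many narrow wedges.

We give a short proof of the full theorem that quotes no distribution formula. The TASEP formula is derived on the line, by counting the degree of a polynomial and taking a Schur complement. The initial profile enters only through the maximum of the profile minus a simple random walk, so a single application of Donsker's theorem handles every profile.
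\end{abstract}

\section{Introduction}

\subsection{Background}

The KPZ fixed point $\he(\alpha,\tau;\h)$ is the Markov process of height functions that is expected to describe every model of the Kardar--Parisi--Zhang class under the $1:2:3$ scaling. Matetski, Quastel and Remenik \cite{MQR} constructed it as the limit of the totally asymmetric simple exclusion process (TASEP). They also computed its law at one time for a general initial condition $\h$.

Laws at several times are harder to compute. For the narrow wedge they were found by Johansson and Rahman \cite{JR}, following Johansson's two-time formula \cite{Joh}, and in a different form by Liu \cite{Liu}, who also treated flat data. Liu's starting point was the formula of Baik and Liu for periodic TASEP \cite{BL19,BL21}, which he converted into a formula on the line by analyzing sums over nested Bethe roots. An inhomogeneous version appears in Liao's thesis \cite{Lia}. See \cite{Rah,LLY} for Brownian and half-Brownian data.

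Liao and Liu \cite{LL} extended Liu's limiting formula to all compactly supported $\h$. Their method has since been carried over to the periodic setting \cite{BLL}. In this paper we give a simpler proof of their theorem.

\subsection{Main result}

Let $\ucc$ be the set of upper semicontinuous functions $\h:\R\to[-\infty,\infty)$ that equal $-\infty$ outside a compact set but not everywhere. Write $(\alpha,\tau)\prec(\alpha',\tau')$ if $\tau<\tau'$, or if $\tau=\tau'$ and $\alpha<\alpha'$.

\begin{thm}[{\cite[Theorem 1.2]{LL}}]\label{thm:main}
Let $\h\in\ucc$ and $m\ge1$. For all $(\alpha_1,\tau_1)\prec\cdots\prec(\alpha_m,\tau_m)$ in $\R\times(0,\infty)$ and all $\beta_1,\dots,\beta_m\in\R$,
\begin{equation}\label{eq:main}
\prob\Big(\bigcap_{\ell=1}^m\{\he(\alpha_\ell,\tau_\ell;\h)\le\beta_\ell\}\Big)
=\oint_0\cdots\oint_0\D_\h(z_1,\dots,z_{m-1})\prod_{\ell=1}^{m-1}\frac{\dd z_\ell}{2\pi\ii z_\ell(1-z_\ell)} .
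\end{equation}
The integrals are over counterclockwise circles about $0$ of radii less than $1$. The function $\D_\h$ is the Fredholm determinant of Definition \ref{def:D}, or equivalently the series of Proposition \ref{prop:series}.
\end{thm}

\subsection{Outline of the proof and relation to earlier work}

The proof in \cite{LL} quotes the TASEP formula of \cite{Liu} and represents its initial-data kernel by the hitting time of a geometric walk. It takes the limit for finitely many narrow wedges, proves that the limiting kernel does not depend on the starting point of its Brownian motions, and finishes with a density argument. We replace this chain, including \cite{Liu} and the periodic formulas behind it, by three observations.

\emph{First}, a TASEP configuration can be encoded by $N$ rational functions, one for each particle. On their determinant, time evolution acts by multiplying each function by $\ee^{tw}$. The indicator that a given particle has passed a given site acts by multiplying principal parts by $z$ and discarding high powers of $z$. The Markov property then gives an $N\times N$ determinant formula for any number of space-time points (Proposition \ref{prop:finite}).

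\emph{Second}, Liu's nested contours and their weights encode the same operations through Cauchy's formula. A Schur complement and a column operation identify his Fredholm determinant with the $N\times N$ determinant (Proposition \ref{prop:fred}).

\emph{Third}, the kernel $\chi_\h$ that carries the initial condition depends on $\h$ only through $\max(\h-\B)$, where $\B$ is a Brownian motion (Proposition \ref{prop:chi}). TASEP has a kernel of the same form with a simple random walk (Proposition \ref{prop:ch}). A maximum, unlike a hitting time, is a continuous function of the path, so the limit can be taken for every $\h\in\ucc$ at once.

Several ingredients have precedents. The determinant in the first step is the Bethe eigenfunction behind Sch\"utz's formula \cite{Sch}. Imposing the condition at an intermediate time by an auxiliary contour integral goes back to \cite{Joh,JR,BL19}, and Lemma \ref{lm:rules}(b) takes the place of the summation identities in those papers. The case $m=1$ of the second step is close to the determinant identities of \cite{BLL,LT}. The reproducing property \eqref{eq:repro} is from \cite{Liu}. The idea of describing initial data by paths that meet the hypograph is from \cite{MQR}, and was first applied to this property in \cite{LL}. Averages involving the maximum of a Brownian bridge minus the profile appear, for periodic models, in \cite{MP}.

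About the KPZ fixed point we quote two facts from \cite{MQR}: it is the limit of TASEP, and it is continuous in time. They are stated in Section \ref{sec:scaling}. Everything else we use is textbook analysis and probability.

\subsection*{Notation and conventions}
As in \cite{LL}, the letters $x,t,u,v,w$ belong to TASEP and $\alpha,\tau,\xi,\eta,\zeta$ to the limit. Positive constants $c,C$ may change from line to line. They never depend on the scaling parameter $\delta$ unless we say so.

\subsection*{Organization of the paper}
Section \ref{sec:formula} defines $\D_\h$ and proves the new expression for $\chi_\h$. Section \ref{sec:tasep} derives the TASEP formula. Section \ref{sec:limit} takes the limit and proves Theorem \ref{thm:main}.

\section{The multipoint formula for the KPZ fixed point}\label{sec:formula}

\subsection{The Fredholm determinant $\D_\h$}

For $\star\in\{\LL,\RR\}$ we take $2m-1$ contours
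\begin{equation}\label{eq:order}
\Gamma^\out_{m,\star},\ \dots,\ \Gamma^\out_{2,\star},\ \Gamma_{1,\star},\ \Gamma^\inn_{2,\star},\ \dots,\ \Gamma^\inn_{m,\star}.
\end{equation}
The left contours are wedges $b+[0,\infty)\ee^{\pm2\pi\ii/3}$ with $b<0$, oriented upward. The right contours are wedges $b+[0,\infty)\ee^{\pm\pi\ii/5}$ with $b>0$, oriented \emph{downward}. On each side $|b|$ increases strictly along the list \eqref{eq:order}. By Cauchy's theorem, other nested contours with the same asymptotic directions give the same $\D_\h$.

Put $\Gamma_{\ell,\star}=\Gamma_{\ell,\star}^\inn\cup\Gamma_{\ell,\star}^\out$ for $2\le\ell\le m$ and $\Gamma_{0,\star}=\Gamma_{m+1,\star}=\emptyset$. We call $\ell$ the level of $\Gamma_{\ell,\star}$, and we write $\Gamma$ for the union of all the contours. On $\Gamma$ define
\[
\dd\mu=\frac{\dd\zeta}{2\pi\ii}\times
\begin{cases}
1&\text{on }\Gamma_{1,\star},\\
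1/(1-z_\ell)&\text{on }\Gamma^\inn_{\ell+1,\star},\\
-z_\ell/(1-z_\ell)&\text{on }\Gamma^\out_{\ell+1,\star},
\end{cases}
\qquad
Q=\begin{cases}
1&\text{on }\Gamma_{1,\RR}\cup\Gamma_{m,\LL},\\
1-z_\ell&\text{on }\Gamma_{\ell,\LL},\\
1-z_\ell^{-1}&\text{on }\Gamma_{\ell+1,\RR},
\end{cases}
\qquad(1\le\ell<m).
\]

\begin{defn}\label{def:D}
Given functions $\f_1,\dots,\f_m$ and $\chi$, let $\widehat\f=\f_\ell$ on $\Gamma_{\ell,\LL}$ and $\widehat\f=1/\f_\ell$ on $\Gamma_{\ell,\RR}$. Set
\begin{equation}\label{eq:K}
\K(\zeta,\zeta')=Q(\zeta)\,\widehat\f(\zeta)\times
\begin{cases}
\chi(\zeta,\zeta'),&\zeta\in\Gamma_{1,\RR},\ \zeta'\in\Gamma_{1,\LL},\\
1/(\zeta-\zeta'),&\zeta\in\Gamma_{\ell,\LL}\cup\Gamma_{\ell+1,\RR},\ \zeta'\in\Gamma_{\ell,\RR}\cup\Gamma_{\ell+1,\LL},\ 1\le\ell\le m,\\
0,&\text{otherwise},
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:D}
\D[\f,\chi]=\det(\I-\K)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Gamma^n}\det[\K(\zeta_i,\zeta_j)]_{i,j=1}^n\prod_{i=1}^n\dd\mu(\zeta_i).
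\end{equation}
Then $\D_\h=\D[\f,\chi_\h]$, where $\chi_\h$ is given by \eqref{eq:chidef} below and, with $\tau_0=\alpha_0=\beta_0=0$,
\begin{equation}\label{eq:f}
\f_\ell(\zeta)=\exp\Big(-\tfrac13(\tau_\ell-\tau_{\ell-1})\zeta^3+(\alpha_\ell-\alpha_{\ell-1})\zeta^2+(\beta_\ell-\beta_{\ell-1})\zeta\Big).
\end{equation}
\end{defn}

Every limit of Fredholm determinants in this paper is justified by the following lemma.

\begin{lm}\label{lm:had}
Suppose that for some function $G\ge1$ on $\Gamma$,
\begin{equation}\label{eq:dom}
|\chi(\eta,\xi)|\le G(\eta)G(\xi)\quad\text{on }\Gamma_{1,\RR}\times\Gamma_{1,\LL},\qquad |\widehat\f(\zeta)|\,G(\zeta)^2\le C\ee^{-c|\zeta|}\quad\text{on }\Gamma .
\end{equation}
Then \eqref{eq:D} converges absolutely. If a sequence of pairs $(\f,\chi)$ converges pointwise and satisfies \eqref{eq:dom} with fixed $c$ and $C$, then $\D[\f,\chi]$ converges to the determinant of the limiting pair, uniformly on the $z$-circles.
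\end{lm}
\begin{proof}
Distinct wedges are a positive distance apart, so $|\K(\zeta,\zeta')|\le C|\widehat\f(\zeta)|G(\zeta)G(\zeta')$. By Hadamard's inequality the $n$th integrand in \eqref{eq:D} is at most $C^nn^{n/2}\exp(-c\sum_i|\zeta_i|)$. Now apply dominated convergence.
\end{proof}

\subsubsection{The characteristic function $\chi_\h$}

Fix an integer $L\ge1$ such that $\h=-\infty$ outside $[-L,L]$, and let $\|\cdot\|$ be the maximum norm on $[-L,L]$. Let $\B$ be a two-sided Brownian motion with variance $2|\alpha|$ at $\alpha$. It has $\B(0)=s$ under $\E_s$, and $\E=\E_0$. Let
\[
\sigma_+=\inf\{\alpha\ge0:\B(\alpha)\le\h(\alpha)\},\qquad \sigma_-=\sup\{\alpha\le0:\B(\alpha)\le\h(\alpha)\}.
\]
For $\Re\xi<0<\Re\eta$ put
\[
E_+(s)=\E_s\big[\ee^{-\sigma_+\xi^2-\B(\sigma_+)\xi}\1_{\sigma_+<\infty}\big],\qquad
E_-(s)=\E_s\big[\ee^{\sigma_-\eta^2+\B(\sigma_-)\eta}\1_{\sigma_->-\infty}\big].
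\]
The characteristic function of \cite[Definition 2.2]{LL} is
\begin{equation}\label{eq:chidef}
\chi_\h(\eta,\xi)=\int_\R\Big(\ee^{s\eta}E_+(s)+\ee^{-s\xi}E_-(s)-E_+(s)E_-(s)\Big)\dd s .
\end{equation}

\begin{prop}\label{prop:chi}
Let $Z=\max_{[-L,L]}(\h-\B)$. Each term of \eqref{eq:chidef} is absolutely integrable, and
\begin{equation}\label{eq:chi}
\chi_\h(\eta,\xi)=\frac{\ee^{-L(\eta^2+\xi^2)}}{\eta-\xi}\,\E\Big[\ee^{\eta(Z+\B(-L))-\xi(Z+\B(L))}\Big].
\end{equation}
In particular $\chi_\h$ is analytic, and $|\chi_\h(\eta,\xi)|\le C\ee^{C(|\eta|^2+|\xi|^2)}$ on $\Gamma_{1,\RR}\times\Gamma_{1,\LL}$.
\end{prop}
\begin{proof}
Let $U_+=\ee^{-L\xi^2-\B(L)\xi}$ and $U_-=\ee^{-L\eta^2+\B(-L)\eta}$. These are the terminal values of two independent exponential martingales, one running to the right and one to the left. Let $A_\pm=\{|\sigma_\pm|\le L\}=\{|\sigma_\pm|<\infty\}$. Optional stopping gives
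\[
\E_sU_+=\ee^{-s\xi},\qquad \E_sU_-=\ee^{s\eta},\qquad E_\pm(s)=\E_s[U_\pm\1_{A_\pm}].
\]
So the three terms in \eqref{eq:chidef} are the expectations of $U_+U_-$ on $A_+$, $A_-$ and $A_+\cap A_-$. By inclusion--exclusion, the integrand is the expectation of $U_+U_-$ on $A_+\cup A_-$, the event that the path meets the hypograph of $\h$. Writing the path as $s+\B$ with $\B(0)=0$, this event is $\{s\le Z\}$. The integrand is therefore
\[
\ee^{s(\eta-\xi)}\,\E\big[U_+U_-\1_{s\le Z}\big],
\]
and integrating over $s$ gives \eqref{eq:chi}.

It remains to justify Fubini's theorem and the bounds. We have $|Z-\max\h|\le\|\B\|$. L\'evy's maximal inequality, applied on each side of $0$, gives
\begin{equation}\label{eq:levy}
\E\,\ee^{\lambda\|\B\|}\le16\,\ee^{2L\lambda^2},\qquad\lambda\ge0 .
\end{equation}
These two estimates give the absolute convergence, the analyticity and the stated bound.
\end{proof}

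Let $\epsilon=\epsilon(\zeta)$ be the sign of $\Re\zeta$. On $\Gamma$ we have $\epsilon\Re\zeta^3\le C-c|\zeta|^3$ and $\epsilon\Re\zeta^2\ge c|\zeta|^2-C$. So $\widehat\f$ decays like $\ee^{-c|\zeta|^3}$ at level $1$, and at least like $\ee^{-c|\zeta|^2}$ at the other levels, even if $\tau_\ell=\tau_{\ell-1}$. Hence \eqref{eq:dom} holds with $G=C\ee^{C|\zeta|^2}$ at level $1$ and $G=1$ elsewhere, locally uniformly in the parameters. By Lemma \ref{lm:had}, \emph{the right side of \eqref{eq:main} is well defined and continuous on the set of parameters $(\alpha_\ell,\tau_\ell,\beta_\ell)_\ell$ allowed in Theorem \ref{thm:main}.}

\subsection{The series expansion}

We now check that $\D_\h$ is the function used in \cite{LL}. Write $\mathrm C(W;W')=\det[1/(w_i-w_j')]$, and let $\sqcup$ denote concatenation of vectors. Let $\mathrm S_1=\Gamma_{1,\LL}\cup\Gamma_{2,\RR}\cup\Gamma_{3,\LL}\cup\cdots$ and $\mathrm S_2=\Gamma\setminus\mathrm S_1$. Let $\K_{12}$ and $\K_{21}$ be the restrictions of $\K$ to $\mathrm S_1\times\mathrm S_2$ and $\mathrm S_2\times\mathrm S_1$.

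\begin{prop}\label{prop:series}
In this statement, orient all contours upward, as in \cite{LL}. Then $\D_\h=\det(\I+\K_{12}\K_{21})$, and
\begin{multline}\label{eq:series}
\D_\h=\sum_{n_1,\dots,n_m\ge0}\frac{\prod_{\ell=1}^{m-1}(1-z_\ell)^{n_\ell}(1-z_\ell^{-1})^{n_{\ell+1}}}{(n_1!\cdots n_m!)^2}
\int\prod_{\ell=1}^m\prod_{i=1}^{n_\ell}\frac{\f_\ell(\xi^{(\ell)}_i)}{\f_\ell(\eta^{(\ell)}_i)}\,\dd\mu(\xi_i^{(\ell)})\,\dd\mu(\eta_i^{(\ell)})\\
\times\det\big[\chi_\h(\eta_i^{(1)},\xi_j^{(1)})\big]_{i,j=1}^{n_1}\cdot\prod_{\ell=1}^{m-1}\mathrm C\big(\xib^{(\ell)}\sqcup\etab^{(\ell+1)};\etab^{(\ell)}\sqcup\xib^{(\ell+1)}\big)\cdot\mathrm C\big(\xib^{(m)};\etab^{(m)}\big),
\end{multline}
where $\xib^{(\ell)}\in(\Gamma_{\ell,\LL})^{n_\ell}$ and $\etab^{(\ell)}\in(\Gamma_{\ell,\RR})^{n_\ell}$.
\end{prop}
\begin{proof}
In \eqref{eq:D}, group the points into vectors $\xib^{(\ell)}$ on $\Gamma_{\ell,\LL}$ and $\etab^{(\ell)}$ on $\Gamma_{\ell,\RR}$. Order the rows as $\etab^{(1)},\xib^{(1)},\etab^{(2)},\xib^{(2)},\dots$ and the columns as $\xib^{(1)},\etab^{(1)},\xib^{(2)},\etab^{(2)},\dots$. By \eqref{eq:K} the matrix is then block diagonal. Its determinant vanishes unless every block is square, that is, unless $\xib^{(\ell)}$ and $\etab^{(\ell)}$ have the same length $n_\ell$ for each $\ell$. In that case the blocks give the determinants in \eqref{eq:series}. Reordering contributes the sign $(-1)^{n_1+\cdots+n_m}$, and reversing the right contours contributes the same sign. This proves \eqref{eq:series}.

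The kernel $\K$ vanishes on $\mathrm S_1^2$ and on $\mathrm S_2^2$. Integrating out the points in $\mathrm S_2$ by Andr\'eief's identity turns \eqref{eq:D} into the Fredholm series of $\det(\I-\K_{12}\K_{21})$. Its term of order $n$ collects the terms with $n_1+\cdots+n_m=n$, so reversing the right contours multiplies it by $(-1)^n$.
\end{proof}

\begin{rmk}
The series \eqref{eq:series} is that of \cite[Proposition 2.5]{LL}, which is the form in which the theorem is proved there. The operators of \cite[Definition 2.1]{LL} are $\K_1=\K_{12}$ and $\K_\h=-\K_{21}$, after exchanging the weights $Q$ between the two sides of each level. This exchange does not affect \eqref{eq:series}. The block of $\K_\h$ containing $\chi_\h$ is printed there without the minus sign. That is a misprint: for $m=1$ and the narrow wedge it would give $\det(\I+K_{\mathrm{Airy}})$ in place of the Tracy--Widom determinant.
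\end{rmk}

\section{The multipoint formula for TASEP}\label{sec:tasep}

In TASEP each particle on $\Z$ jumps one step to the right at rate $1$, provided the target site is empty. We label the particles from left to right by the integers $n\le n_+$, so their positions satisfy $\cdots<X_{n_+-1}(t)<X_{n_+}(t)$. We assume that, for some integer $M\ge0$, the initial configuration $Y=(y_n)$ occupies every site $x\le-M$ and no site $x>M$. Its counting function is $\kappa(x)=\max\{n:y_n\le x\}$.

For $w\in\C$ put $p=1+w$ and $q=-w$, and define
\[
e_{x,n}(w)=q^np^{x-n},\qquad x,n\in\Z .
\]
Since $p+q=1$,
\begin{equation}\label{eq:pascal}
e_{x,n}=e_{x+1,n}+e_{x+1,n+1}.
\end{equation}
Let $\Omega_\LL=\{\Re w<-\frac12\}$ and $\Omega_\RR=\{\Re w>-\frac12\}$.

\subsection{The characteristic function of the initial configuration}

A \emph{path} is an integer-valued function $x\mapsto S_x$ on an interval of $\Z$ with steps in $\{0,1\}$. For $v\in\Omega_\RR\setminus\{0\}$ and $u\in\Omega_\LL\setminus\{-1\}$ define
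\begin{equation}\label{eq:ch}
\ch_Y(v,u)=\frac{u}{v(v-u)}\sum_S\frac{e_{M,\,S_M+j(S)}(u)}{e_{-M,\,S_{-M}+j(S)}(v)},\qquad j(S)=\max_{|x|\le M}\big(\kappa(x)-S_x\big).
\end{equation}
The sum is over the $4^M$ paths on $[-M,M]$ with $S_0=0$.

\begin{prop}\label{prop:ch}
The function $v^{n_++1}\ch_Y(v,u)$ is analytic in $v\in\Omega_\RR$, and
\begin{equation}\label{eq:repro}
\oint_0e_{y_n,n}(v)\,\ch_Y(v,u)\frac{\dd v}{2\pi\ii}=-e_{y_n,n}(u)\qquad\text{for all }n\le n_+ .
\end{equation}
\end{prop}
\begin{proof}
If $x$ attains the maximum in \eqref{eq:ch}, then $S_{-M}+j(S)\le S_x+j(S)=\kappa(x)\le n_+$. This gives the first claim.

Fix $u$. Say that a path $S$ \emph{hits} if $S_x\le\kappa(x)$ for some $x$. For $x\le M$, let $\Phi(x,n)$ be the sum of $e_{M,S_M}(u)$ over the paths on $[x,M]$ that start at $S_x=n$ and hit. Then:
\begin{enumerate}
\item[(i)] $\Phi(x,n)=e_{x,n}(u)$ if $n\le\kappa(x)$, by iterating \eqref{eq:pascal}.
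\item[(ii)] $\Phi(x,n)=0$ if $n>n_+$.
\item[(iii)] $\Phi(x,n)=\Phi(x+1,n)+\Phi(x+1,n+1)$ if $x<M$ and $n>\kappa(x)$. For $x<-M$ this also holds when $n\le\kappa(x)$, by (i) and $\kappa(x+1)=\kappa(x)+1$.
\end{enumerate}

The paths on $[-M,M]$ that hit are the translates $S+j$ with $S_0=0$ and $j\le j(S)$. Let $r(w)=q/p$, so that $e_{x,n}=p^xr^n$ and $|r(v)|<1<|r(u)|$. Summing the geometric series in $j$, and using $1-r(v)/r(u)=(u-v)/(u(1+v))$, we get
\[
\ch_Y(v,u)=-\frac1{v(1+v)}\sum_{n\le n_+}\frac{\Phi(-M,n)}{e_{-M,n}(v)} .
\]
Define $\widetilde\Phi(x,n)=-\oint_0e_{x,n}(v)\ch_Y(v,u)\frac{\dd v}{2\pi\ii}$. Since $\dd r/r=\dd v/(v(1+v))$, this integral extracts a Laurent coefficient in $r$ when $x=-M$. Hence $\widetilde\Phi(-M,\cdot)=\Phi(-M,\cdot)$. Also $\widetilde\Phi$ satisfies the recursion in (iii) everywhere, by \eqref{eq:pascal}, and it vanishes for $n>n_+$, by the first claim.

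It follows from (iii) that $\widetilde\Phi=\Phi$ for all $x\le-M$. We show by induction on $x\le M$ that
\[
\widetilde\Phi(x,n)=\Phi(x,n)\qquad\text{whenever }n>\kappa(x-1).
\]
Suppose this holds at some $x<M$. By (iii), $d(n)=(\widetilde\Phi-\Phi)(x+1,n)$ satisfies $d(n)=-d(n+1)$ for all $n>\kappa(x)$. Since $d$ vanishes for $n>n_+$, it vanishes for all $n>\kappa(x)$, which completes the induction.

Finally $\kappa(y_n)=n>\kappa(y_n-1)$, so $\widetilde\Phi(y_n,n)=\Phi(y_n,n)=e_{y_n,n}(u)$ by (i).
\end{proof}

\subsection{Multipoint distributions of TASEP}

Fix times $0\le t_1\le\cdots\le t_m$, labels $k_1,\dots,k_m\le n_+$ and sites $a_1,\dots,a_m\in\Z$. With $t_0=k_0=a_0=0$, put
\begin{equation}\label{eq:ftasep}
f_\ell(w)=\ee^{(t_\ell-t_{\ell-1})w}\,\frac{e_{a_{\ell-1},k_{\ell-1}}(w)}{e_{a_\ell,k_\ell}(w)} .
\end{equation}
Take disjoint, piecewise smooth, counterclockwise Jordan curves $\Sigma_{m,\star}^\out,\dots,\Sigma_{1,\star},\dots,\Sigma_{m,\star}^\inn$ in $\Omega_\star$. They surround $-1$ if $\star=\LL$ and $0$ if $\star=\RR$, and they are nested from outermost to innermost in the order \eqref{eq:order}. Let $\mathcal D_Y$ be the determinant $\D[f,\ch_Y]$ of Definition \ref{def:D}, with these curves in place of $\Gamma$.

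\begin{thm}\label{thm:tasep}
With this notation,
\[
\prob\Big(\bigcap_{\ell=1}^m\{X_{k_\ell}(t_\ell)\ge a_\ell\}\Big)=\oint_0\cdots\oint_0\mathcal D_Y\prod_{\ell=1}^{m-1}\frac{\dd z_\ell}{2\pi\ii z_\ell(1-z_\ell)} .
\]
\end{thm}

This is the formula of \cite[Theorem 2.1]{Liu} with the kernel \eqref{eq:ch}. We prove it from scratch. Fix $n_-\le\min_\ell k_\ell$. The $N=n_+-n_-+1$ particles with labels in $\mathcal N=\{n_-,\dots,n_+\}$ form a Markov chain by themselves.

Let $P_\LL g$ and $P_\RR g$ be the principal parts of a function $g$ at $-1$ and at $0$, and let $[q^j]g$ be the coefficient of $q^j$ in its Laurent series at $w=0$. On the space $\mathcal V$ of meromorphic functions on $\C$ with no poles other than $-1$ and $0$, define
\[
T_z=\I-(1-z)(P_\LL+P_\RR).
\]
This operator multiplies both principal parts by $z$ and fixes entire functions. Finally, define the $N\times N$ matrix
\begin{equation}\label{eq:W}
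\mathsf W_{j,n}=[q^{j-k_m}]\,(\I-P_\LL)\,f_mT_{z_{m-1}}f_{m-1}\cdots T_{z_1}f_1\,e_{y_n,n},\qquad j,n\in\mathcal N ,
\end{equation}
where each $f_\ell$ acts by multiplication. Theorem \ref{thm:tasep} is the combination of the next two propositions.

\begin{prop}\label{prop:finite}
$\displaystyle\prob\Big(\bigcap_{\ell=1}^m\{X_{k_\ell}(t_\ell)\ge a_\ell\}\Big)=\oint_0\cdots\oint_0\det\mathsf W\prod_{\ell=1}^{m-1}\frac{\dd z_\ell}{2\pi\ii z_\ell^{k_\ell-n_-+1}(1-z_\ell)}$.
\end{prop}

\begin{prop}\label{prop:fred}
$\displaystyle\mathcal D_Y=\det\mathsf W\prod_{\ell=1}^{m-1}z_\ell^{\,n_--k_\ell}$.
\end{prop}

\subsubsection{Proof of Proposition \ref{prop:finite}}

By a \emph{functional} on $\mathcal V$ we mean integration against a complex measure with compact support in $\C\setminus\{-1,0\}$. By Cauchy's formula, $[q^j]$ is a functional. So is the composition of a functional with $P_\LL$, with $P_\RR$, or with multiplication by an element of $\mathcal V$. For a tuple $\lambda=(\lambda_j)_{j\in\mathcal N}$ of functionals and a configuration $X$, set
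\[
\Delta_\lambda(X)=\det\big[\lambda_j(e_{X_n,n})\big]_{n,j\in\mathcal N}.
\]

\begin{lm}\label{lm:rules}
Let $k\in\mathcal N$, $a\in\Z$ and $d=k-n_-$. For every configuration $X$ the following hold.
\begin{enumerate}
\item[(a)] $\E\big[\Delta_\lambda(X(t))\mid X(0)=X\big]=\Delta_{\lambda\circ\ee^{tw}}(X)$.
\item[(b)] $\displaystyle\1_{X_k\ge a}\,\Delta_\lambda(X)=\oint_0\Delta_{\lambda\circ e_{a,k}T_ze_{a,k}^{-1}}(X)\,\frac{\dd z}{2\pi\ii z^{d+1}(1-z)}$.
\item[(c)] $\1_{X_k\ge a}=\Delta_\lambda(X)$ for $\lambda_j=[q^{j-k}]\,(\I-P_\LL)\,e_{a,k}^{-1}$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) By multilinearity it suffices to treat $\Psi(X)=\det[e_{X_n,n}(w_j)]$. A jump of particle $n$ multiplies row $n$ by $p=1+w$. So it changes $\Psi$ by the determinant $\Psi_n$ in which row $n$ is multiplied by $w$. If particle $n$ is blocked, then $w\,e_{X_n,n}=-e_{X_{n+1},n+1}$, so $\Psi_n=0$. Hence the generator maps $\Psi$ to $\sum_n\Psi_n=(\sum_jw_j)\Psi$.

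The function $\Psi$ grows at most exponentially in $X$, locally uniformly in the $w_j$, and the number of jumps is dominated by a Poisson variable. Dynkin's formula therefore applies and gives $\E\,\Psi(X(t))=\ee^{t\sum_jw_j}\Psi(X)$.

(b) Let $g_n=e_{X_n,n}/e_{a,k}=q^{n-k}p^{X_n-a-(n-k)}$. The determinant under the integral is a polynomial in $z$ whose value at $z=1$ is $\Delta_\lambda(X)$. The integral is the sum of its coefficients of degree at most $d$.

If $X_k\ge a$, then $X_n\ge a+n-k$ for all $n\ge k$. For these $n$ the function $g_n$ is a polynomial, so $T_zg_n=g_n$. Only $d$ rows depend on $z$, so the degree is at most $d$ and the integral equals $\Delta_\lambda(X)$.

If $X_k<a$, then for all $n\le k$ the rational function $g_n$ has degree $X_n-a<0$. It is the sum of its principal parts, so $T_zg_n=zg_n$. Thus $d+1$ rows are divisible by $z$, and the integral is $0$.

(c) If $X_k<a$, then $g_k=p^{X_k-a}=P_\LL g_k$, so row $k$ vanishes. Suppose $X_k\ge a$. Then $P_\LL g_n=0$ for $n\ge k$. For $n<k$, the function $P_\LL g_n$ is analytic at $0$, while $g_n$ has a pole there. In both cases $(\I-P_\LL)g_n=q^{n-k}(1+O(q))$, so the matrix is unitriangular.
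\end{proof}

Write the indicator at time $t_m$ by (c). Then go backward in time, alternately using the Markov property with (a) and inserting the next indicator with (b). The multiplication operators between consecutive $T_z$'s combine into the functions \eqref{eq:ftasep}. At time $0$ we are left with $\det\mathsf W$. \qed

\subsubsection{Proof of Proposition \ref{prop:fred}}

Let $\K$ be the kernel \eqref{eq:K} of $\mathcal D_Y$, and let $A$ be the operator $(AF)(w')=\int F(w)\K(w,w')\dd\mu(w)$ on $L^2$ of the curves. Its kernel is analytic in $w'$ near each curve. By Cauchy's formula $A$ is therefore a product of two Hilbert--Schmidt operators, so it is trace class and $\mathcal D_Y=\det(\I-A)$. We use the multiplicativity of this determinant and Lidskii's theorem, which says that it equals $\prod_i(1-\nu_i)$ over the nonzero eigenvalues $\nu_i$ counted with algebraic multiplicity \cite[Chapter 3]{Sim}.

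\medskip\noindent\emph{Step 1: eliminating the left curves.}
Write $F=(\phi,\psi)$, with $\phi$ on the left curves and $\psi$ on the right curves, and split $A$ into four blocks accordingly. The block $A_{\LL\LL}$ raises the level and $A_{\RR\RR}$ lowers it, so both are nilpotent. Taking the Schur complement gives
\[
\mathcal D_Y=\det(\I-\widetilde A),\qquad \widetilde A=A_{\RR\RR}+A_{\RR\LL}(\I-A_{\LL\LL})^{-1}A_{\LL\RR}.
\]
Thus $\widetilde A\psi$ is the right part of $A(\phi,\psi)$, where $\phi$ is the unique function that equals the left part of $A(\phi,\psi)$.

We compute $\widetilde A\psi$ when $\psi$ is given on $\Sigma_{\ell,\RR}$ by a function $\psi_\ell$ that is meromorphic in $\Omega_\RR$ with no pole other than $0$. We use Cauchy's formula
\[
\oint\frac{g(w)}{w-w'}\frac{\dd w}{2\pi\ii}=g(w')\1_{w'\text{ inside the curve}}-Pg(w'),
\]
where $P$ takes the principal part at the enclosed pole.

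By induction on $\ell$, we will see that $\phi$ is given on $\Sigma_{\ell,\LL}^{\inn}$ and $\Sigma_{\ell,\LL}^{\out}$ by functions $\phi_\ell^\inn$ and $\phi_\ell^\out$ that are meromorphic in $\Omega_\LL$ with no pole other than $-1$. No point $w'$ linked to these two curves by \eqref{eq:K} lies between them. So only the combination $\phi_\ell=(\phi^\inn_\ell-z_{\ell-1}\phi_\ell^\out)/(1-z_{\ell-1})$ matters. At level $1$ there is one curve, and
\begin{equation}\label{eq:phi1}
\phi_1(u)=\oint_0\frac{\psi_1(v)}{f_1(v)}\,\ch_Y(v,u)\frac{\dd v}{2\pi\ii}.
\end{equation}
For $1\le\ell<m$ define the rational function
\[
J_\ell=(1-z_\ell)P_\LL(f_\ell\phi_\ell)+(1-z_\ell^{-1})P_\RR(\psi_{\ell+1}/f_{\ell+1}).
\]
Cauchy's formula shows that $A(\phi,\psi)$ equals
\[
(1-z_\ell)f_\ell\phi_\ell-J_\ell\ \text{ on }\Sigma^\inn_{\ell+1,\LL},\qquad
-J_\ell\ \text{ on }\Sigma^\out_{\ell+1,\LL},\qquad
\psi_{\ell+1}/f_{\ell+1}-J_\ell\ \text{ on }\Sigma_{\ell,\RR}.
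\]
For the last case, $\Sigma_{\ell,\RR}$ lies inside $\Sigma^\out_{\ell+1,\RR}$ and outside $\Sigma^\inn_{\ell+1,\RR}$, and $(1-z_\ell^{-1})\cdot\frac{-z_\ell}{1-z_\ell}=1$. This completes the induction and gives
\begin{equation}\label{eq:rec}
\phi_{\ell+1}=f_\ell\phi_\ell-J_\ell,\qquad(\widetilde A\psi)_\ell=\psi_{\ell+1}/f_{\ell+1}-J_\ell\quad(\ell<m),\qquad(\widetilde A\psi)_m=-P_\LL(f_m\phi_m).
\end{equation}

\medskip\noindent\emph{Step 2: reduction to dimension $mN$.}
Let $\mathcal O$ be the space of analytic functions on $\Omega_\RR$, and put
\[
\mathcal E=\bigoplus_{\ell=1}^mq^{n_--k_\ell}\mathcal O\ \supset\ \mathcal E'=\bigoplus_{\ell=1}^mq^{n_++1-k_\ell}\mathcal O .
\]
The $\ell$th summand of $\mathcal E/\mathcal E'$ has the basis $q^{j-k_\ell}$, $j\in\mathcal N$. Near $0$ we have $f_\ell=q^{k_{\ell-1}-k_\ell}(1+O(q))$, and $P_\RR$ preserves each $q^i\mathcal O$. So the nilpotent operator $A_{\RR\RR}$ preserves $\mathcal E$ and $\mathcal E'$.

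The difference $\widetilde A-A_{\RR\RR}$ takes values in $\mathcal O^m\subset\mathcal E$, because $A_{\RR\LL}$ does. It vanishes on $\mathcal E'$, because $A_{\LL\RR}$ does. Indeed, for $\psi\in\mathcal E'$ each $\psi_{\ell+1}/f_{\ell+1}$ with $\ell\ge1$ is analytic at $0$, and so is the integrand of \eqref{eq:phi1}, by Proposition \ref{prop:ch}.

Therefore $\widetilde A$ preserves $\mathcal E$ and $\mathcal E'$, and it is nilpotent on $\mathcal E'$ and on $L^2/\mathcal E$. Its nonzero eigenvalues and their multiplicities are then those of the induced map on $\mathcal E/\mathcal E'$. By Lidskii's theorem, $\mathcal D_Y$ is the determinant of $\I-\widetilde A$ on $\mathcal E/\mathcal E'$.

View this map as an $m\times m$ array of $N\times N$ blocks. By \eqref{eq:phi1} and \eqref{eq:rec}, $\phi_\ell$ depends only on $\psi_1,\dots,\psi_\ell$. So block $(\ell,\ell')$ vanishes for $\ell'>\ell+1$, and block $(\ell,\ell+1)$ is
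\begin{equation}\label{eq:super}
-\big(\I-(1-z_\ell^{-1})P_\RR\big)f_{\ell+1}^{-1}.
\end{equation}
In our bases $f_{\ell+1}^{-1}$ is unitriangular, and $P_\RR$ is a diagonal projection of rank $k_\ell-n_-$. Hence \eqref{eq:super} has determinant $(-1)^Nz_\ell^{n_--k_\ell}$.

\medskip\noindent\emph{Step 3: a column operation.}
For $n\in\mathcal N$ define $\psi=\psi^{(n)}\in\mathcal E$ by
\[
\psi_1=f_1e_{y_n,n},\qquad\psi_{\ell+1}=f_{\ell+1}T_{z_\ell}\psi_\ell .
\]
By \eqref{eq:phi1} and \eqref{eq:repro}, $f_1\phi_1=-\psi_1$. Suppose $f_\ell\phi_\ell=-\psi_\ell$ for some $\ell<m$. Since $P_\RR T_z=zP_\RR$,
\[
J_\ell=-(1-z_\ell)(P_\LL+P_\RR)\psi_\ell=T_{z_\ell}\psi_\ell-\psi_\ell .
\]
Then \eqref{eq:rec} gives $f_{\ell+1}\phi_{\ell+1}=-\psi_{\ell+1}$ and $(\widetilde A\psi)_\ell=\psi_\ell$. By induction,
\[
(\I-\widetilde A)\psi^{(n)}=\big(0,\dots,0,(\I-P_\LL)\psi_m^{(n)}\big).
\]
The coordinates of the last entry form column $n$ of $\mathsf W$.

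Now $\psi_1^{(n)}=q^{n-k_1}(1+O(q))$. So replacing the basis of the first summand of $\mathcal E/\mathcal E'$ by the vectors $\psi^{(n)}$ is a column operation of determinant $1$. It turns the first block column into $(0,\dots,0,\mathsf W)^{\mathsf T}$. Move this block column to the end, at the cost of the sign $(-1)^{N^2(m-1)}$. The matrix is now block lower triangular, with the blocks \eqref{eq:super} and $\mathsf W$ on the diagonal. The signs cancel, and Proposition \ref{prop:fred} follows. \qed

\section{Convergence to the KPZ fixed point}\label{sec:limit}

\subsection{The height function and its rescaling}\label{sec:scaling}

The TASEP height function is $H(x,t)=2\max\{n:X_n(t)\le x\}-x$ for $x\in\Z$, interpolated linearly. Its slopes are $\pm1$, and each local maximum drops by $2$ at rate $1$. For $\delta>0$ put
\[
\he_\delta(\alpha,\tau)=\delta\big(H(2\delta^{-2}\alpha,2\delta^{-3}\tau)+\delta^{-3}\tau\big),\qquad\h_\delta=\he_\delta(\cdot,0).
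\]
We use the following two results of \cite{MQR}, where the scaling parameter is $\varepsilon=\delta^2$.

\begin{enumerate}
\item[(F1)] Suppose the $\h_\delta$ are uniformly bounded above, and their hypographs converge to that of $\h$ in the local Hausdorff topology. Then the finite-dimensional distributions of $\he_\delta$ on $\R\times(0,\infty)$ converge to those of $\he(\cdot,\cdot;\h)$ \cite[Section 3, in particular Theorem 3.13]{MQR}.\footnote{That theorem gives joint convergence of the profiles at finitely many times in the hypograph topology. On a Skorokhod space it yields $\limsup\he_\delta(\alpha,\tau)\le\he(\alpha,\tau;\h)$ almost surely. The one-point laws are also shown to converge in \cite[Section 3]{MQR}, so $\he_\delta(\alpha,\tau)\to\he(\alpha,\tau;\h)$ in probability. We do not normalize $H(0,0)$ to be $0$, since both dynamics commute with shifts in space and height.}
\item[(F2)] For fixed $\alpha$, the map $\tau\mapsto\he(\alpha,\tau;\h)$ is almost surely continuous on $(0,\infty)$ \cite[Section 4]{MQR}.
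\end{enumerate}

Let $\delta\to0$ along values for which $\delta^{-2}$ is an integer, and set $M=2L\delta^{-2}$. Given $\h\in\ucc$, define
\[
\bar\h_\delta(\alpha)=\max_{\alpha'}\big(\h(\alpha')-2\delta^{-1}|\alpha-\alpha'|\big),\qquad
\kappa(x)=\Big\lfloor\tfrac12\big(x+\delta^{-1}\bar\h_\delta(\delta^2x/2)\big)\Big\rfloor .
\]
The increment $\kappa(x)-\kappa(x-1)$ lies in $\{0,1\}$. It equals $1$ for $x\le-M$ and $0$ for $x>M$. So $\kappa$ is the counting function of a configuration $Y$ as in Section \ref{sec:tasep}, with $n_+=\kappa(M)$, and we start TASEP from $Y$. Then
\begin{equation}\label{eq:approx}
|\h_\delta-\bar\h_\delta|\le3\delta,\qquad\max_{[-L,L]}\bar\h_\delta=\max_\R\bar\h_\delta=\max\h,\qquad\bar\h_\delta\downarrow\h\ \text{ as }\delta\downarrow0,
\end{equation}
the last by upper semicontinuity. In particular (F1) applies.

Choose the parameters of Theorem \ref{thm:tasep} as
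\[
t_\ell=2\delta^{-3}\tau_\ell,\qquad a_\ell=\lfloor2\delta^{-2}\alpha_\ell\rfloor,\qquad k_\ell=\big\lfloor\tfrac12(a_\ell+\delta^{-1}\beta_\ell-\delta^{-3}\tau_\ell)\big\rfloor .
\]
For small $\delta$ we have $k_\ell\le n_+$, because $\tau_\ell>0$ and $n_+=O(\delta^{-2})$. Since $X_k(t)\ge a$ is equivalent to $H(a-1,t)\le2k-a-1$,
\begin{equation}\label{eq:sandwich}
\{\he_\delta(\alpha_\ell,\tau_\ell)\le\beta_\ell-5\delta\}\subset\{X_{k_\ell}(t_\ell)\ge a_\ell\}\subset\{\he_\delta(\alpha_\ell,\tau_\ell)\le\beta_\ell+5\delta\}.
\end{equation}

\subsection{Convergence of the Fredholm determinant}

\begin{prop}\label{prop:conv}
If $0<\tau_1<\cdots<\tau_m$, then $\mathcal D_Y\to\D_\h$ as $\delta\to0$, uniformly on the $z$-circles.
\end{prop}

The rest of this subsection proves the proposition. We write $\mathcal D_Y$ as a determinant on the fixed contour $\Gamma$, and then verify the hypotheses of Lemma \ref{lm:had}.

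\subsubsection{Opening the contours}

Substitute $w=(-1+\delta\zeta)/2$. The points $w=-1$ and $w=0$ become $\zeta=-1/\delta$ and $\zeta=1/\delta$. For small $\delta$ they lie inside all the left and all the right wedges, respectively. Cut the wedge with vertex $b$ at $|\Re\zeta|=\Lambda-|b|$ and close it with a vertical segment. For large $\Lambda$ the resulting curves are an admissible choice of the $\Sigma$'s, and their mutual distances are bounded below.

For fixed $\delta$, the factors $\ee^{(t_\ell-t_{\ell-1})w}$ make $f_\ell$ decay exponentially on the left curves, and $1/f_\ell$ on the right curves. All other factors are rational. So the bound in the proof of Lemma \ref{lm:had} holds with constants that depend on $\delta$ but not on $\Lambda$. Letting $\Lambda\to\infty$, we obtain
\begin{equation}\label{eq:open}
\mathcal D_Y=\D[\f^\delta,\chi^\delta]\quad\text{on }\Gamma,\qquad\chi^\delta(\eta,\xi)=\tfrac\delta2\,\ch_Y\Big(\frac{-1+\delta\eta}2,\frac{-1+\delta\xi}2\Big).
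\end{equation}
Here $\f_\ell^\delta(\zeta)$ may be any nonzero constant multiple of $f_\ell(w)$, since constants cancel in \eqref{eq:series}.

For $j=1,2,3$ define, by integration along the segment from $0$ to $\zeta\in\Gamma$,
\[
\theta_j(\zeta)=j\int_0^\zeta\frac{s^{j-1}\,\dd s}{1-\delta^2s^2}.
\]
Then $\theta_j(\zeta)\to\zeta^j$ as $\delta\to0$. Explicitly, $\theta_1=\frac1{2\delta}\log\frac{1+\delta\zeta}{1-\delta\zeta}$, $\theta_2=-\delta^{-2}\log(1-\delta^2\zeta^2)$ and $\theta_3=3\delta^{-2}(\theta_1-\zeta)$. Hence
\begin{equation}\label{eq:etheta}
e_{x,n}(w)=2^{-x}\exp\big(-\tfrac12\delta^2x\,\theta_2(\zeta)-\delta(2n-x)\,\theta_1(\zeta)\big).
\end{equation}
Put $\alpha_\ell^\delta=\delta^2a_\ell/2$ and $\beta_\ell^\delta=\delta(2k_\ell-a_\ell)+\delta^{-2}\tau_\ell$, which converge to $\alpha_\ell$ and $\beta_\ell$. By \eqref{eq:ftasep} and \eqref{eq:etheta} we may take
\begin{equation}\label{eq:fdelta}
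\f^\delta_\ell=\exp\Big(-\tfrac13(\tau_\ell-\tau_{\ell-1})\theta_3+(\alpha^\delta_\ell-\alpha^\delta_{\ell-1})\theta_2+(\beta^\delta_\ell-\beta^\delta_{\ell-1})\theta_1\Big).
\end{equation}

Next, let $S$ be uniformly distributed among the paths in \eqref{eq:ch}. Define $\B_\delta(\delta^2x/2)=\delta(2S_x-x)$ and interpolate linearly. This is a rescaled two-sided simple random walk. Put $Z_\delta=\max_{[-L,L]}(\h_\delta-\B_\delta)=2\delta\,j(S)$. By \eqref{eq:ch} and \eqref{eq:etheta},
\begin{equation}\label{eq:chidelta}
\chi^\delta(\eta,\xi)=\frac{1-\delta\xi}{1-\delta\eta}\cdot\frac{\ee^{-L(\theta_2(\eta)+\theta_2(\xi))}}{\eta-\xi}\,
\E\Big[\ee^{\theta_1(\eta)(Z_\delta+\B_\delta(-L))-\theta_1(\xi)(Z_\delta+\B_\delta(L))}\Big].
\end{equation}
These are the exact discrete counterparts of \eqref{eq:f} and \eqref{eq:chi}.

\subsubsection{Pointwise convergence}

By \eqref{eq:fdelta}, $\f_\ell^\delta\to\f_\ell$. By Donsker's theorem we may couple the walks with $\B$ so that $\|\B_\delta-\B\|\to0$ almost surely. By \eqref{eq:approx},
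\[
\Big|Z_\delta-\max_{[-L,L]}(\bar\h_\delta-\B)\Big|\le3\delta+\|\B_\delta-\B\| .
\]
The last maximum decreases to $Z$, because for each $r\in\R$ the compact sets $\{\bar\h_\delta-\B\ge r\}\cap[-L,L]$ decrease to $\{\h-\B\ge r\}$. So $Z_\delta\to Z$ almost surely.

Moreover $|Z_\delta|\le C+\|\B_\delta\|$. The bound \eqref{eq:levy} also holds for $\B_\delta$, by L\'evy's inequality and $\cosh(\lambda\delta)^M\le\ee^{L\lambda^2}$. This gives uniform integrability in \eqref{eq:chidelta}. Hence $\chi^\delta\to\chi_\h$ pointwise, by Proposition \ref{prop:chi}.

\subsubsection{Uniform bounds}

Let $\rho_j=\int_0^{|\zeta|}s^{j-1}(1+\delta^2s^2)^{-1}\dd s$, and recall that $\epsilon$ is the sign of $\Re\zeta$. We claim that for small $\delta$ and all $\zeta\in\Gamma$,
\begin{equation}\label{eq:theta}
|\theta_j|\le C\rho_j,\qquad\epsilon\Re\theta_3\le C-c\rho_3,\qquad|1-\delta\zeta|\ge c .
\end{equation}
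On a bounded part of $\Gamma$ this is clear once $\delta$ is small. Outside a fixed bounded part, $\omega=\zeta/|\zeta|$ is close to $\ee^{\pm2\pi\ii/3}$ or to $\ee^{\pm\pi\ii/5}$. There $\epsilon\Re\omega\ge c$, $\epsilon\Re\omega^3\le-c$ and $|\operatorname{Im}\omega|\ge c$. The last inequality gives $|1-\delta\zeta|\ge c$. For every $y\ge0$ we also get
\[
|1-y\omega^2|\ge c(1+y),\qquad
\epsilon\Re\frac{\omega^3}{1-y\omega^2}=\frac{\epsilon\Re\omega^3-y\,\epsilon\Re\omega}{|1-y\omega^2|^2}\le-\frac c{1+y}.
\]
Taking $y=\delta^2s^2$ in $\theta_j=j\int_0^{|\zeta|}\omega^js^{j-1}(1-\delta^2s^2\omega^2)^{-1}\dd s$ proves \eqref{eq:theta}.

Differentiating in $|\zeta|$ shows that $\rho_1^2\le2\rho_2$. So \eqref{eq:chidelta}, \eqref{eq:levy} and \eqref{eq:theta} give
\[
|\chi^\delta(\eta,\xi)|\le G(\eta)G(\xi),\qquad G=C(1+|\zeta|)\ee^{C(\rho_1+\rho_2)} .
\]
Since $\tau_\ell>\tau_{\ell-1}$, \eqref{eq:fdelta} and \eqref{eq:theta} give
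\[
|\widehat{\f^\delta}(\zeta)|\,G(\zeta)^2\le C(1+|\zeta|)^2\exp\int_0^{|\zeta|}\frac{C+Cs-cs^2}{1+\delta^2s^2}\,\dd s .
\]
Uniformly in $\delta\le1$, the integrand is bounded above, and it is less than a negative constant for large $s$. So \eqref{eq:dom} holds with constants independent of $\delta$. Lemma \ref{lm:had} and \eqref{eq:open} now prove Proposition \ref{prop:conv}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $\tau_1<\cdots<\tau_m$, and that no $\beta_\ell$ is an atom of $\he(\alpha_\ell,\tau_\ell;\h)$. By (F1) and \eqref{eq:sandwich}, the left side of the identity in Theorem \ref{thm:tasep} converges to the left side of \eqref{eq:main}. By Proposition \ref{prop:conv}, its right side converges to the right side of \eqref{eq:main}. So \eqref{eq:main} holds for such $\beta_\ell$. As a function of $(\beta_1,\dots,\beta_m)$, the left side of \eqref{eq:main} is right-continuous, and the right side is continuous, as noted after Proposition \ref{prop:chi}. Hence \eqref{eq:main} holds for all $\beta_\ell$.

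If some times coincide, apply this result with $\tau_\ell+\ell s$ in place of $\tau_\ell$, and let $s\downarrow0$. The right side of \eqref{eq:main} converges by its continuity in the parameters. The left side converges by (F2), provided no $\beta_\ell$ is an atom. Right-continuity again removes this restriction. \qed

\end{document}
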